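\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi_\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Restrictions of eigenfunctions by Green's formula]
{Restrictions of Laplace--Beltrami eigenfunctions by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Burq--G\'erard--Tzvetkov bounds for the $L^p$ norm of an eigenfunction along a curve in a compact surface. Two applications of Green's formula on a geodesic ball replace the wave parametrix and the stationary phase method. The same argument gives the improved bounds for curves of nonzero geodesic curvature and the bounds for submanifolds of any dimension. One explicit family of spherical harmonics shows that the exponents are sharp.
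\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d\ge2$, and let $\ph$, $\lambda\ge0$, satisfy $-\Delta\ph=\lambda^2\ph$. One can test how strongly $\ph$ concentrates by estimating its norm in $L^p(M)$, as Sogge did \cite{So}, or its norm in $L^p(\Sigma)$, where $\Sigma:[a,b]^k\to M$ is a smooth embedded submanifold. The basic results on the second question are due to Burq, G\'erard and Tzvetkov \cite{BGT}, and our purpose is to prove them more simply. We call an estimate \emph{sharp} if the reverse inequality holds, with a positive constant, for a sequence of nonzero eigenfunctions with $\lambda\to\infty$.

The main case is that of a smooth curve $\gamma:[a,b]\to M$ of unit speed in a surface.

\begin{theorem}[\cite{BGT}]\label{t1}
Let $d=2$. There is $C>0$ such that every $\ph$ satisfies
\begin{equation}\label{e1}
\|\ph\|_{L^p(\gamma)}\le C(1+\lambda)^{\delta(p)}\|\ph\|_{L^2(M)},\qquad
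\delta(p)=\begin{cases}\frac14,&2\le p\le4,\\[2pt] \frac12-\frac1p,&4\le p\le\infty.\end{cases}
\end{equation}
On the round sphere $\Sph^2$ this is sharp for every curve if $p\ge4$, and for every geodesic if $p<4$.
\end{theorem}

Curvature of $\gamma$ lowers the exponent for $p<4$.

\begin{theorem}[\cite{BGT}]\label{t2}
Let $d=2$, and suppose that the geodesic curvature of $\gamma$ vanishes nowhere. Then
\begin{equation}\label{e2}
\|\ph\|_{L^p(\gamma)}\le C(1+\lambda)^{\frac13-\frac1{3p}}\|\ph\|_{L^2(M)},\qquad 2\le p\le4 .
\end{equation}
On $\Sph^2$ this is sharp for every such curve.
\end{theorem}

In higher dimensions the statement is as follows.

\begin{theorem}[\cite{BGT,Hu}]\label{t3}
Let $\Sigma$ have dimension $k$, with $1\le k\le d-1$, and let $2\le p\le\infty$. Put
\[
\rho=\begin{cases}\frac{d-1}4-\frac{d-2}{2p}&\text{if $k=d-1$ and $p<\frac{2d}{d-1}$},\\[3pt]
\frac{d-1}2-\frac kp&\text{otherwise.}\end{cases}
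\]
Then
\begin{equation}\label{e3}
\|\ph\|_{L^p(\Sigma)}\le C(1+\lambda)^{\rho}\|\ph\|_{L^2(M)},
\end{equation}
except that for $(k,p)=(d-2,2)$ the right side is to be multiplied by $\log^{1/2}(2+\lambda)$. On $\Sph^d$ the estimate is sharp, up to this logarithm: in the first case for every $\Sigma$ containing a geodesic arc, and in the second case for every $\Sigma$.
\end{theorem}

In \cite{BGT} a logarithm also appears at $(k,p)=(d-1,\frac{2d}{d-1})$; it was removed by Hu \cite{Hu}. Wang and Zhang \cite{WZ} recently showed that the remaining one can be replaced by $o(\log^{1/2}\lambda)$, but by no prescribed smaller rate. We do not reprove that refinement. Earlier results for $p=2$ are due to Greenleaf and Seeger \cite{GrS}, Tataru \cite{Tat} and Reznikov \cite{Re}.

The proofs of Theorem \ref{t1} that we know rest on a parametrix for an evolution equation. The original one writes a smoothed spectral projector by means of the half-wave group, applies stationary phase to find its kernel, and estimates a second oscillatory integral in a $TT^*$ argument. Tacy \cite{Tacy} uses a semiclassical evolution instead. The shortest route, followed for example in \cite{CS,XZ,WZ}, computes the kernel of $TT^*$ from Hadamard's parametrix for the wave equation, with its remainder estimates, and stationary phase. In each case the work lies in obtaining the kernel.

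Our proof of Theorem \ref{t1} uses no evolution equation and no function of $\Delta$, and it estimates no oscillatory integral. It needs only Green's formula, the classical behaviour of the Hankel function, and the Hardy--Littlewood--Sobolev inequality on the line. The idea is to place sources along a short arc and surround them by a geodesic circle. By duality, we must bound the size, on the circle, of the wave they emit. That wave crosses the circle almost normally, so its squared norm is controlled by its energy flux. By Green's formula the flux equals the work done at the sources, and this is an explicit integral over the arc.

Most ingredients are old. The kernel $E$ below is Hadamard's parametrix for the Helmholtz equation \cite[\S17.4]{Ho3}, which Sogge \cite{So} used together with oscillatory integral theorems. Christianson and Toth \cite{CT} use Green's formula to prove sup norm bounds. The flux identity \eqref{flux} is a version of the Helmholtz--Kirchhoff identity of wave physics (see \cite{WBT}), and is a local counterpart of Stone's formula. Bounds for the Euclidean kernel $E$ on hypersurfaces have been derived from restriction estimates in \cite{GaS,HaT}; we argue in the opposite direction. The step that we have not found in the literature is the absorption argument of Proposition \ref{key}, which turns the flux identity into an upper bound. From there on, Theorems \ref{t2} and \ref{t3} follow by known devices, credited where they are used.

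Section \ref{s2} records the two consequences of Green's formula. We prove \eqref{e1} in Section \ref{s3} and \eqref{e2} in Section \ref{s4}. Section \ref{s5} contains the examples, and Section \ref{s6} treats higher dimensions. For the upper bounds we assume that $\|\ph\|_{L^2(M)}=1$ and that $\lambda$ is large, since the eigenfunctions with bounded $\lambda$ span a finite-dimensional space of smooth functions. Constants never depend on $\lambda$.

\section{Representation of $\ph$ on a geodesic ball}\label{s2}

We use the following properties of the Hankel function $H_\mu=H^{(1)}_\mu$ of real order $\mu$ \cite[Ch.~III and VII]{Wat}. It solves Bessel's equation, and $(s^{-\mu}H_\mu)'=-s^{-\mu}H_{\mu+1}$. As $s\to0$, we have $H_0(s)=O(|\log s|)$, $sH_0'(s)\to2i/\pi$, and $H_\mu(s)=O(s^{-|\mu|})$ for $\mu\ne0$. For $s\ge1$,
\begin{equation}\label{hankel}
H_\mu(s)=s^{-1/2}e^{is}\beta_\mu(s),\qquad |\beta_\mu^{(j)}(s)|\le C_js^{-j},\qquad \lim_{s\to\infty}\beta_\mu(s)\ne0 .
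\end{equation}

Let $r=r(x,y)$ be the geodesic distance. Fix $\ell>0$ such that $10\ell$ is less than the injectivity radius, and consider only pairs with $r\le5\ell$. Let $\Theta(x,y)$ be the density at $y$ of the Riemannian volume in normal coordinates centred at $x$. It is smooth and positive, and $\Theta(x,x)=1$. Put $L=\Delta+\lambda^2$, acting on $y$. For smooth $a(y)$ and $F(r)$, the expression of $\Delta$ in polar coordinates gives, for $r>0$,
\begin{equation}\label{polar}
L(aF)=a\Big(F''+\frac{d-1}rF'+\lambda^2F\Big)+2\Theta^{-1/2}\partial_r(\Theta^{1/2}a)\,F'+(\Delta a)F .
\end{equation}

Until Section \ref{s5} we take $d=2$. Define
\[
E_x(y)=E(x,y)=\tfrac i4\,\Theta(x,y)^{-1/2}H_0(\lambda r).
\]
For this function the first two terms of \eqref{polar} vanish. The flux of $\nabla E_x$ through a small circle about $x$ tends to $-1$. Hence, as distributions,
\begin{equation}\label{LE}
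LE_x=-\delta_x+R_x,\qquad |E_x(y)|+|R_x(y)|\le C(\lambda r)^{-1/2},
\end{equation}
where $R_x=\frac i4(\Delta\Theta^{-1/2})H_0(\lambda r)$. By \eqref{hankel}, for $\lambda r\ge1$,
\begin{equation}\label{far}
E=(\lambda r)^{-1/2}e^{i\lambda r}b,\qquad |\partial_{x,y}^\alpha b|\le C_\alpha r^{-|\alpha|},\qquad |b|\ge c>0\ \text{ if }r\ge\ell/2 .
\end{equation}

Let $x_0\in M$. Since $\|\nabla\ph\|_{L^2(M)}=\lambda$, averaging over the radius provides a geodesic ball $B$, with centre $x_0$ and radius in $[\ell,2\ell]$, such that
\begin{equation}\label{cauchy}
\lambda\|\ph\|_{L^2(\partial B)}+\|\partial_\nu\ph\|_{L^2(\partial B)}\le C\lambda .
\end{equation}
Here $\nu$ is the outer unit normal. All constants below are uniform in $x_0$ and in the radius. Write
\[
[v,w]=\int_{\partial B}(v\,\partial_\nu w-w\,\partial_\nu v),\qquad K(x,x')=\ov{E(x',x)}-E(x,x').
\]

\begin{lemma}\label{green}
For distinct points $x,x'$ within distance $\ell/2$ of $x_0$,
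\begin{align}
\ph(x)&=[E_x,\ph]+O(1),\label{rep}\\
[E_x,\ov{E_{x'}}]&=K(x,x')+O(\lambda^{-1}).\label{flux}
\end{align}
\end{lemma}

\begin{proof}
Apply Green's formula $[v,w]=\int_B(v\,Lw-w\,Lv)$ with $v=E_x$, taking first $w=\ph$ and then $w=\ov{E_{x'}}$. The second choice is allowed because the two poles are distinct. The Dirac masses in \eqref{LE} give $\ph(x)$ and $K(x,x')$. The remaining terms are
\[
\int_BR_x\ph=O(1),\qquad \int_B\big(E_x\ov{R_{x'}}-\ov{E_{x'}}R_x\big)=O(\lambda^{-1}),
\]
by the Cauchy--Schwarz inequality, since $E_x$ and $R_x$ are $O(\lambda^{-1/2})$ in $L^2(B)$.
\end{proof}

On $\partial B$ we have $E_{x_0}=O(\lambda^{-1/2})$ and $\partial_\nu E_{x_0}=O(\lambda^{1/2})$. So \eqref{cauchy} and \eqref{rep}, with $x=x_0$, already give
\begin{equation}\label{sup}
\|\ph\|_{L^\infty(M)}\le C\lambda^{1/2}.
\end{equation}

\section{Proof of \eqref{e1}}\label{s3}

It is enough to treat an arc $\gamma:[0,\eps]\to M$, where $\eps\le\min(1,\ell/2)$ is small but independent of $\lambda$. We may assume that $r(\gamma(s),\gamma(t))\ge|s-t|/2$. Take $x_0=\gamma(0)$. For a kernel $A(x,x')$, let $\|A\|_p$ be the norm, from $L^{p'}(0,\eps)$ to $L^p(0,\eps)$, of the operator with kernel $A(\gamma(s),\gamma(t))$.

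\begin{proposition}\label{key}
If $\eps$ is small enough, then for $2\le p\le\infty$,
\[
\|\ph\|_{L^p(\gamma)}^2\le C\big(1+\lambda\|K\|_p\big).
\]
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ denote the norm of $L^2(\partial B)$. For $f\in L^{p'}(0,\eps)$ set
\[
v_f(y)=\int_0^\eps E(\gamma(s),y)f(s)\,ds,\qquad N=\sup_{\|f\|_{L^{p'}}\le1}\|v_f\| .
\]
The function $v_f$ is smooth near $\partial B$, and $N$ is finite. Fix $f$ with $\|f\|_{L^{p'}}\le1$ and write $v=v_f$.

\emph{Step 1: $v$ is almost outgoing.} By \eqref{far}, for $x\in\gamma$ and $y\in\partial B$,
\[
\partial_\nu E-i\lambda E=\lambda mE,\qquad
m(x,y)=i(\partial_\nu r-1)+\frac1\lambda\,\frac{\partial_\nu(r^{-1/2}b)}{r^{-1/2}b}.
\]
The $x$-derivatives of $m$ are bounded. Moreover $m(x_0,y)=O(\lambda^{-1})$, because $\partial_\nu r=1$ when $x$ is the centre of $B$. Inserting $m(\gamma(s),y)=m(x_0,y)+\int_0^s\partial_t\,m(\gamma(t),y)\,dt$, we find
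\[
\partial_\nu v-i\lambda v=\lambda\,m(x_0,\cdot)\,v+\lambda\int_0^\eps\partial_t\,m(\gamma(t),\cdot)\;v_{f1_{[t,\eps]}}\,dt .
\]
Each function $v_{f1_{[t,\eps]}}$ has norm at most $N$. So, for $\eps$ small and $\lambda$ large,
\begin{equation}\label{out}
\|\partial_\nu v-i\lambda v\|\le C(\lambda^{-1}+\eps)\lambda N\le\tfrac12\lambda N .
\end{equation}

\emph{Step 2: the flux controls $N$.} Integrating \eqref{flux} against $f(s)\ov{f(t)}$ gives
\[
2\Big|\im\int_{\partial B}\bar v\,\partial_\nu v\Big|=\big|[v,\bar v]\big|\le\|K\|_p+C\lambda^{-1}.
\]
Together with \eqref{out}, this yields
\[
\lambda\|v\|^2=\im\int_{\partial B}\bar v\,\partial_\nu v-\im\int_{\partial B}\bar v\,(\partial_\nu v-i\lambda v)
\le\tfrac12\|K\|_p+C\lambda^{-1}+\tfrac12\lambda N^2 .
\]
Take the supremum over $f$ and absorb the last term. We get $\lambda N^2\le\|K\|_p+C\lambda^{-1}$.

\emph{Step 3: duality.} By \eqref{out}, $\|\partial_\nu v\|\le2\lambda N$. Hence \eqref{rep} and \eqref{cauchy} give
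\[
\Big|\int_0^\eps\ph(\gamma(s))f(s)\,ds\Big|\le\big|[v,\ph]\big|+C\le C(\lambda N+1).
\]
Thus $\|\ph\|_{L^p(\gamma)}^2\le C(\lambda^2N^2+1)$, and Step 2 finishes the proof.
\end{proof}

The Hardy--Littlewood--Sobolev inequality states that, for $2<p<\infty$, convolution with $|t|^{-2/p}$ maps $L^{p'}(\R)$ to $L^p(\R)$. By \eqref{LE},
\[
|K(\gamma(s),\gamma(t))|\le C\lambda^{-1/2}|s-t|^{-1/2},
\]
so $\|K\|_4\le C\lambda^{-1/2}$. Proposition \ref{key} now gives
\begin{equation}\label{L4}
\|\ph\|_{L^4(\gamma)}\le C\lambda^{1/4}.
\end{equation}
H\"older's inequality gives \eqref{e1} for $p\le4$ from \eqref{L4}, and for $p\ge4$ from \eqref{L4} and \eqref{sup}. \qed

\begin{remark}
As in \cite{BGT}, the bounds \eqref{e1} and \eqref{e2} extend to spectral clusters. Indeed, \eqref{sup} and Proposition \ref{key} hold for every smooth $u$ with $\|u\|_{L^2}+\lambda^{-1}\|(\Delta+\lambda^2)u\|_{L^2}\le1$. To see this, replace $\lambda$ by $\lambda+i$ in the definitions of $L$ and $E$. The properties of $H_0$ persist for $|\arg s|\le\pi/4$, so \eqref{LE}--\eqref{cauchy} are unchanged. The left side of \eqref{flux} gains the term $-4i\lambda\int_BE_x\ov{E_{x'}}$, which adds $2\lambda\|v\|^2_{L^2(B)}$ to $\lambda\|v\|^2$ in Step 2. The right side of \eqref{rep} gains the term $-\int_BE_xLu$. This is $O(\lambda^{1/2})$ pointwise, and in Step 3 it contributes $O(\lambda\|v\|_{L^2(B)})$, which Step 2 now controls.
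\end{remark}

\section{Proof of \eqref{e2}}\label{s4}

By \eqref{L4} and H\"older's inequality, it suffices to show that $\|\ph\|_{L^2(\gamma)}\le C\lambda^{1/6}$. By Proposition \ref{key} and the bound $\|K\|_2\le2\|E\|_2$, this reduces to
\begin{equation}\label{E2}
\|E\|_2\le C\lambda^{-2/3}.
\end{equation}
We decompose dyadically about the diagonal, a standard device for degenerate phases (see \cite{PS,Hu,HsT}). We need two lemmas. The first is H\"ormander's \cite{Ho73}, and we recall its proof.

\begin{lemma}\label{horm}
Let $a\in C^\infty(\R^q\times\R^q)$ be supported in $\{|X-Y|\le C_0\}$, and let $\Phi$ be real and smooth on the $C_0^{-1}$-neighbourhood of the support of $a$. Suppose that $a$ and all derivatives of $a$ and $\Phi$ are bounded there, and that $|\det\partial_X\partial_Y\Phi|\ge C_0^{-1}$ on the support of $a$. Then, for $\Lambda\ge1$, the operator with kernel $e^{i\Lambda\Phi}a$ has norm at most $C\Lambda^{-q/2}$ on $L^2(\R^q)$. The constant depends only on $C_0$ and finitely many of the bounds.
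\end{lemma}

\begin{proof}
Take partitions of unity in $X$ and in $Y$ subordinate to small cubes of a fixed size. Each cube interacts with boundedly many others, so it is enough to treat the operator $T$ given by one pair of cubes. On these cubes $|\nabla_Y(\Phi(X,Y)-\Phi(X',Y))|\ge c|X-X'|$. Integration by parts in $Y$ bounds the kernel of $TT^*$ by $C(1+\Lambda|X-X'|)^{-q-1}$, and Young's inequality gives $\|TT^*\|\le C\Lambda^{-q}$.
\end{proof}

The second is the classical comparison of chord and arc, also used in \cite[\S4]{BGT}. Let $\kappa$ be the geodesic curvature of $\gamma$.

\begin{lemma}\label{chord}
For $|s-t|$ small, $r(\gamma(s),\gamma(t))=|s-t|-|s-t|^3c(s,t)$, where $c$ is smooth and $c(t,t)=\kappa(t)^2/24$.
\end{lemma}

\begin{proof}
In normal coordinates at $\gamma(t)$, write $\gamma(t+\tau)$ as
\[
x(\tau)=\tau e_1+\tfrac12\tau^2e_2+\tfrac16\tau^3e_3+O(\tau^4).
\]
Then $|e_1|=1$ and $|e_2|=|\kappa(t)|$. The difference between $g_x$ and the Euclidean form is $O(|x|^2)$, and by the Gauss lemma it has $x$ in its kernel. As $\dot x-x/\tau=O(\tau)$ and $\gamma$ has unit speed, it follows that $|\dot x|^2=1+O(\tau^4)$. Therefore $e_1\cdot e_2=0$ and $e_1\cdot e_3=-\kappa(t)^2$. This gives $r^2=|x(\tau)|^2=\tau^2-\kappa(t)^2\tau^4/12+O(\tau^5)$. Since $r^2$ is smooth in $(s,t)$, the lemma follows on taking the square root.
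\end{proof}

Choose $\psi\in C_0^\infty(\frac12,2)$ with $\sum_{h\in2^{\mathbb Z}}\psi(\tau/h)=1$ for $\tau>0$. Let $T_h^\pm$ be the operator with kernel $\psi(\pm(s-t)/h)E(\gamma(s),\gamma(t))$. Only $h\le2\eps$ occurs. By \eqref{LE} and Young's inequality,
\[
\|T_h^\pm\|\le Ch(\lambda h)^{-1/2}.
\]

Now let $h\ge\lambda^{-1/3}$. Extend $\gamma$ slightly, and multiply the kernel by cutoffs in $s$ and $t$ that equal $1$ on $[0,\eps]$ and vanish outside $[-\eps,2\eps]$. This can only increase the norm. Put $s=hX$ and $t=hY$. By \eqref{far} and Lemma \ref{chord}, the kernel is
\[
(\lambda h)^{-1/2}e^{\pm i\lambda(s-t)}e^{\mp i\lambda h^3\Phi(X,Y)}a(X,Y),\qquad \Phi=(X-Y)^3c(hX,hY).
\]
Here $a$ is supported where $\frac12\le|X-Y|\le2$, and its derivatives are bounded uniformly in $h$ and $\lambda$. The factor $e^{\pm i\lambda(s-t)}$ does not affect the norm. We have $\partial_X\partial_Y\Phi=-6(X-Y)c+O(h)$, which stays away from zero if $\eps$ is small, because $\kappa\neq0$. Lemma \ref{horm} gives
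\[
\|T_h^\pm\|\le Ch(\lambda h)^{-1/2}(\lambda h^3)^{-1/2}=C(\lambda h)^{-1}.
\]
Sum the first bound over $h<\lambda^{-1/3}$ and the second over $h\ge\lambda^{-1/3}$. Both geometric series are $O(\lambda^{-2/3})$, which proves \eqref{E2}. \qed

\section{Sharpness of \eqref{e1} and \eqref{e2}}\label{s5}

The examples are averages of rotated highest weight harmonics. Such averages appear in \cite[\S5]{BGT}, where they are credited to a referee, and in \cite{Tacy2}. We work in any dimension, and write points of $\Sph^d$ as $x=(x_1,x_2,x'')$ with $x''\in\R^{d-1}$.

\begin{lemma}\label{ex}
For $n\ge1$ and $n^{-1/2}\le\alpha\le1$ there is a nonzero spherical harmonic $u$ of degree $n$ such that
\[
|u|\ge c\,(n\alpha)^{\frac{d-1}2}\|u\|_{L^2(\Sph^d)}\quad\text{on}\quad
\Omega_\alpha=\Big\{|x_2|\le\frac1{10n\alpha^2},\ |x''|\le\frac1{10n\alpha}\Big\},
\]
where $c>0$ depends only on $d$.
\end{lemma}

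\begin{proof}
For $\omega\in\Sph^{d-1}$ let $\xi_\omega=(1,i\omega)\in\mathbb C^{d+1}$ and $Q_\omega(x)=(\xi_\omega\cdot x)^n$, where the product is bilinear. This polynomial is harmonic because $\xi_\omega\cdot\xi_\omega=0$. With $e=(1,0,\dots,0)\in\Sph^{d-1}$, put
\[
u=\int_{|\omega-e|<\alpha}Q_\omega\,d\omega .
\]
On $\Omega_\alpha$ we have $|x_1+ix_2|^2\ge1-\frac1{100n}$, so $|Q_e|\ge\frac12$. Also, for $|\omega-e|<\alpha$,
\[
|(\xi_\omega-\xi_e)\cdot x|\le\tfrac12\alpha^2|x_2|+\alpha|x''|\le\tfrac3{20n}.
\]
Hence $|Q_\omega/Q_e-1|\le e^{1/5}-1<\frac12$, and $|u|\ge c\,\alpha^{d-1}$ on $\Omega_\alpha$.

The mean of $\exp(s\,\xi_\omega\cdot x+t\,\ov{\xi_{\omega'}}\cdot x)$ for the standard Gaussian measure on $\R^{d+1}$ is $\exp(st(1+\omega\cdot\omega'))$. Comparing the coefficients of $s^nt^n$ and passing to polar coordinates, we get
\[
\langle Q_\omega,Q_{\omega'}\rangle_{L^2(\Sph^d)}=\|Q_e\|_{L^2}^2\Big(\frac{1+\omega\cdot\omega'}2\Big)^n\le\|Q_e\|_{L^2}^2\exp\Big(-\frac n4|\omega-\omega'|^2\Big).
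\]
Since $\|Q_e\|_{L^2}^2=\int_{\Sph^d}(1-|x''|^2)^n\le Cn^{-(d-1)/2}$, integration in $\omega$ and $\omega'$ gives $\|u\|_{L^2}^2\le C\alpha^{d-1}n^{-(d-1)}$. The lemma follows.
\end{proof}

Take $d=2$, so that $\lambda^2=n(n+1)$. After a rotation, $\gamma(0)=(1,0,0)$ and $\gamma'(0)=(0,1,0)$. Along $\gamma$ we then have $x_2=O(s)$ and $x''=O(s^2)$. For a suitable $c>0$ there are three cases.
\begin{itemize}
\item For $\alpha=1$, the set $\Omega_\alpha$ contains an arc of $\gamma$ of length $c/n$. So $\|u\|_{L^p(\gamma)}\ge c\,n^{\frac12-\frac1p}\|u\|_{L^2}$.
\item For $\alpha=n^{-1/2}$ and $\gamma$ a geodesic, $x''=0$ on $\gamma$, and $\Omega_\alpha$ contains an arc of length $c$. So $\|u\|_{L^p(\gamma)}\ge c\,n^{\frac14}\|u\|_{L^2}$.
\item For $\alpha=n^{-1/3}$, the set $\Omega_\alpha$ contains an arc of length $c\,n^{-1/3}$. So $\|u\|_{L^p(\gamma)}\ge c\,n^{\frac13-\frac1{3p}}\|u\|_{L^2}$.
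\end{itemize}
This completes the proofs of Theorems \ref{t1} and \ref{t2}. \qed

\section{Higher dimensions}\label{s6}

For $d=2$, Theorem \ref{t3} is Theorem \ref{t1}. We now assume $d\ge3$.

\subsection{Proof of \eqref{e3}}
We first adapt Sections \ref{s2} and \ref{s3}, keeping more terms in Hadamard's construction. Let $G_\mu(r)=(\lambda/r)^\mu H_\mu(\lambda r)$, so that
\[
G_\mu'=-rG_{\mu+1},\qquad G_\mu''+\frac{2\mu+1}rG_\mu'+\lambda^2G_\mu=0 .
\]
With $\mu_0=(d-2)/2$, formula \eqref{polar} becomes
\[
L(aG_{\mu_0-j})=-2\Theta^{-1/2}(r\partial_r+j)(\Theta^{1/2}a)\,G_{\mu_0-j+1}+(\Delta a)G_{\mu_0-j}.
\]
Define smooth functions $a_j(x,y)$ by $a_0=\Theta^{-1/2}$ and
\[
(\Theta^{1/2}a_j)(x,\exp_xw)=\frac12\int_0^1s^{j-1}(\Theta^{1/2}\Delta a_{j-1})(x,\exp_xsw)\,ds .
\]
They satisfy $2(r\partial_r+j)(\Theta^{1/2}a_j)=\Theta^{1/2}\Delta a_{j-1}$. Put
\[
E=c_d\sum_{j=0}^da_jG_{\mu_0-j},\qquad c_d=\tfrac i4(2\pi)^{-\mu_0}.
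\]
The function $c_dG_{\mu_0}$ is the outgoing fundamental solution of $-\Delta-\lambda^2$ in $\R^d$, and the terms with $j\geq1$ have vanishing flux at $r=0$. The sum telescopes under $L$, leaving
\[
LE_x=-\delta_x+R_x,\qquad R_x=c_d(\Delta a_d)G_{\mu_0-d}=O(\lambda^{-(d+3)/2}).
\]
For $\lambda r\le1$ we have $|E|\le Cr^{2-d}$. For $\lambda r\ge1$,
\begin{equation}\label{fard}
E=\lambda^{d-2}(\lambda r)^{-\frac{d-1}2}e^{i\lambda r}b,\qquad b=c_d\sum_{j=0}^da_j\,(r/\lambda)^j\beta_{\mu_0-j}(\lambda r),
\end{equation}
and $b$ satisfies the bounds in \eqref{far}. In particular $\|E_x\|_{L^1(B)}\le C\lambda^{(d-3)/2}$. The error terms in the proof of Lemma \ref{green} therefore obey the same bounds as before, and that lemma holds as stated.

By \eqref{fard}, $|[E_x,\ov{E_{x'}}]|\le C\lambda^{d-2}$. So \eqref{flux} shows that $K$ is bounded by $C\lambda^{d-2}$, although $E$ is singular. Combining this with \eqref{fard}, we get
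\begin{equation}\label{Kd}
|K(x,x')|\le C\lambda^{d-2}\big(1+\lambda r(x,x')\big)^{-\frac{d-1}2}.
\end{equation}

We may restrict $\Sigma$ to a small cube $[0,\eps]^k$, on which $r(\Sigma(z),\Sigma(z'))$ is comparable to $|z-z'|$. Take $x_0=\Sigma(0)$, and define $v_f$ and $\|K\|_p$ by integration over the cube. In Step 1 of Proposition \ref{key}, the exponent $-\frac12$ of $r$ becomes $-\frac{d-1}2$, and we apply the fundamental theorem of calculus in each variable:
\[
m(\Sigma(z),y)=m(x_0,y)+\sum_{\emptyset\ne I\subset\{1,\dots,k\}}\int_{[0,\eps]^I}\partial_{t_I}m(\Sigma(t_I,0),y)\prod_{i\in I}1_{\{z_i\ge t_i\}}\,dt_I .
\]
Here $\partial_{t_I}=\prod_{i\in I}\partial_{t_i}$, and the coordinates outside $I$ are set to zero. The term indexed by $I$ contributes at most $C\eps^{|I|}\lambda N$, so \eqref{out} holds. Steps 2 and 3 are unchanged, and we obtain
\begin{equation}\label{keyd}
\|\ph\|_{L^p(\Sigma)}^2\le C\big(1+\lambda\|K\|_p\big).
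\end{equation}

To bound $\|K\|_p$ we treat one coordinate as time, as in the usual proof of Strichartz estimates; compare \cite{Hu,Tacy,WZ}. Write $1=\sum_{j=1}^k\chi_j(w)$ on $\R^k\setminus\{0\}$, where $\chi_j$ is smooth, homogeneous of degree $0$, and supported in $\{|w|\le2\sqrt k\,|w_j|\}$. By symmetry it suffices to consider the kernel $\chi_1(z-z')K(\Sigma(z),\Sigma(z'))$. Write $z=(t,\zeta)$, $z'=(t',\zeta')$ and $h=|t-t'|$. Freezing $t$ and $t'$ gives an operator $K_{t,t'}$ in the remaining $k-1$ variables, which is a number if $k=1$. We claim that
\begin{align}
\|K_{t,t'}\|_{L^1\to L^\infty}&\le C\lambda^{d-2}(1+\lambda h)^{-\frac{d-1}2},\label{d1}\\
\|K_{t,t'}\|_{L^2\to L^2}&\le C\lambda^{d-1-k}(1+\lambda h)^{-\frac{d-k}2}.\label{d2}
\end{align}
The first bound is \eqref{Kd}. The kernel is supported where $|\zeta-\zeta'|\le Ch$, so \eqref{Kd} and Young's inequality also give the second bound if $k=1$ or if $\lambda h$ is bounded.

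In the remaining case we apply \eqref{fard} to each of the two terms of $K$, and insert cutoffs as in Section \ref{s4}. By Taylor's formula, $r(\Sigma(z),\Sigma(z'))^2=A(z,z')(z-z')\cdot(z-z')$, with $A$ smooth and positive definite. With $\zeta=hX$ and $\zeta'=hY$, the phase is $\pm\lambda h\Phi$, where
\[
\Phi(X,Y)=\big(A(t,hX,t',hY)\,w\cdot w\big)^{1/2},\qquad w=\Big(\frac{t-t'}h,\,X-Y\Big).
\]
Up to $O(h)$, the matrix $-\partial_X\partial_Y\Phi$ is the Hessian at $w$ of the norm defined by $A$, restricted to $\{0\}\times\R^{k-1}$. That Hessian is nonnegative, with kernel $\R w$. Since $|w_1|=1$ and $|w|\le2\sqrt k$, its restriction is uniformly positive definite. For small $\eps$, Lemma \ref{horm} therefore bounds the norm by
\[
C\lambda^{d-2}(\lambda h)^{-\frac{d-1}2}\,h^{k-1}(\lambda h)^{-\frac{k-1}2},
\]
which is \eqref{d2}.

The Riesz--Thorin theorem now gives
\[
\|K_{t,t'}\|_{L^{p'}\to L^p}\le C\lambda^{d-2-\frac{2(k-1)}p}(1+\lambda|t-t'|)^{-\sigma},\qquad \sigma=\frac{d-1}2-\frac{k-1}p .
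\]
Convolution with $(1+\lambda|t|)^{-\sigma}$ maps $L^{p'}(0,\eps)$ to $L^p(0,\eps)$ with norm $O(\lambda^{-\min(\sigma,2/p)})$, unless $\sigma=2/p=1$. This follows from Young's inequality if $\sigma\ne2/p$, and from the Hardy--Littlewood--Sobolev inequality if $\sigma=2/p<1$. The exceptional case is $(k,p)=(d-2,2)$, and there Young's inequality gives $O(\lambda^{-1}\log\lambda)$. Finally, $\sigma<2/p$ holds exactly when $k=d-1$ and $p<\frac{2d}{d-1}$. By Minkowski's inequality,
\[
\lambda\|K\|_p\le C\lambda^{d-1-\frac{2(k-1)}p-\min(\sigma,\frac2p)}=C\lambda^{2\rho},
\]
with an extra factor $\log\lambda$ in the exceptional case. By \eqref{keyd}, this proves the upper bounds of Theorem \ref{t3}.

\subsection{Sharpness of \eqref{e3}}
We use Lemma \ref{ex}, with $\lambda^2=n(n+d-1)$. Rotate the sphere so that $\Sigma$ passes through $(1,0,\dots,0)$. Then $\Sigma\cap\Omega_1$ has measure at least $c\,n^{-k}$, and the choice $\alpha=1$ gives
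\[
\|u\|_{L^p(\Sigma)}\ge c\,n^{\frac{d-1}2-\frac kp}\|u\|_{L^2}.
\]
Suppose next that $k=d-1$ and that $\Sigma$ contains a geodesic arc. We may assume that the arc lies in $\{x''=0\}$ and passes through $(1,0,\dots,0)$. For $\alpha=n^{-1/2}$, the set $\Omega_\alpha$ contains the $c\,n^{-1/2}$-neighbourhood of a fixed subarc. So $\Sigma\cap\Omega_\alpha$ has measure at least $c\,n^{-(d-2)/2}$, and
\[
\|u\|_{L^p(\Sigma)}\ge c\,n^{\frac{d-1}4-\frac{d-2}{2p}}\|u\|_{L^2}.
\]
This completes the proof of Theorem \ref{t3}. \qed

\end{document}
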